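# A Direct Completeness Proof for the Labelled Sequent Calculi of Propositional Abstract Separation Logics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Propositional abstract separation logics interpret the connectives of Boolean BI in separation algebras and related structures. Hóu, Clouston, Goré and Tiu gave cut-free complete labelled sequent calculi for them, in which two labels are identified by substituting one for the other. The known completeness proofs for these calculi go through a second calculus without substitutions.

We give a short proof that stays in the original calculi. Labels are natural numbers, and proof search always replaces the larger of two labels by the smaller. Every label then settles on a final value, and these values are the worlds of a counter-model. No auxiliary calculus, quotient or admissibility lemma is needed. The proof applies to arbitrary sequents and to every combination of partial-determinism, cancellativity, indivisible unit, disjointness, splittability and cross-split. Cut-elimination is a corollary.

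## 1 Introduction

Separation logic [16] describes the memory of a program with assertions built from the connectives of Bunched Implications [15]. The formula $A\ast B$ says that a resource divides into a part satisfying $A$ and a part satisfying $B$. The formula $\top^{\ast}$ says that the resource is empty, and $A\mathbin{-\!\ast}B$ says that adding any part satisfying $A$ gives a resource satisfying $B$. When the remaining connectives are classical, the underlying logic is Boolean BI (BBI).

Calcagno et al. [3] replaced concrete memories by *separation algebras*, that is, cancellative partial commutative monoids. The logic of these structures is Propositional Abstract Separation Logic (PASL). Dockins et al. [5] proposed further conditions on them, which give a family of neighbouring logics. Several of the conditions involved cannot be defined by BBI formulae [2].

Hóu, Clouston, Goré and Tiu [6] extended a labelled sequent calculus for BBI [9] to a calculus $LS_{PASL}$. Their main theorem is that this calculus is sound and cut-free complete for PASL, and that the same holds for its variants. The obstacle to the usual counter-model construction is that some rules substitute one label for another, so the sequents along a branch do not form an increasing chain. They therefore introduce an intermediate calculus with an entailment relation for equality of labels, and relate it to $LS_{PASL}$. They then build a saturated sequent in that calculus and take a quotient. The argument relies on the admissibility of substitution, weakening and contraction. The journal version [7] treats the variants uniformly, but again proves completeness for a different calculus and translates back.

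We show that the substitutions can be left in place. Proof search may choose the direction of each substitution, and if it always chooses the smaller label, each label changes only finitely often. In the limit, a substitution rule can only be asked to identify a label with itself. This is exactly the frame condition that the rule expresses. Directing substitutions in this way is a standard device in the database chase [1,13], and we combine it with the classical open-branch argument [17]. The completeness proof consists of two lemmas and uses no external result.

Section 2 recalls the logic and the calculus, and Section 3 proves completeness for PASL. Section 4 covers the other logics with the same construction. Section 5 derives cut-elimination and a proof search procedure, and Section 6 compares the argument with earlier ones.

## 2 The labelled sequent calculus for PASL

This section fixes the semantics and the rules, both taken from [6], and checks soundness.

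### 2.1 Propositional abstract separation logic

Formulae are built over a countable set of propositional variables $p$:

$$A ::= p \mid \top \mid \bot \mid A\land A \mid A\to A \mid \top^{\ast} \mid A\ast A \mid A\mathbin{-\!\ast}A .$$

Negation and disjunction are the usual abbreviations.

**Definition 2.1.** A *BBI frame* is a triple $(H,R,\epsilon)$, with $R\subseteq H^3$ and $\epsilon\in H$, that satisfies the following.

- **identity:** $R(x,\epsilon,y)$ iff $x=y$.
- **commutativity:** if $R(x,y,z)$ then $R(y,x,z)$.
- **associativity:** if $R(y,x,z)$ and $R(v,u,x)$, then $R(w,u,z)$ and $R(y,v,w)$ for some $w$.

It is a *PASL frame* if it also satisfies the following.

- **partial-determinism:** if $R(x,y,u)$ and $R(x,y,v)$ then $u=v$.
- **cancellativity:** if $R(x,u,z)$ and $R(x,v,z)$ then $u=v$.

Reading $R(x,y,z)$ as $x\circ y=z$, the PASL frames are the separation algebras. A *model* is a frame with a valuation $\nu$ that assigns a subset of $H$ to each variable. We put $h\Vdash p$ iff $h\in\nu(p)$, interpret $\top,\bot,\land,\to$ classically at each world, and put:

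- $h\Vdash\top^{\ast}$ iff $h=\epsilon$;
- $h\Vdash A\ast B$ iff there are $x,y$ with $R(x,y,h)$, $x\Vdash A$ and $y\Vdash B$;
- $h\Vdash A\mathbin{-\!\ast}B$ iff $z\Vdash B$ whenever $R(h,x,z)$ and $x\Vdash A$.

A formula is *valid* if it is forced at every world of every model. Until Section 4, all models are based on PASL frames.

### 2.2 The labelled sequent calculus $LS_{PASL}$

We take the *labels* to be the natural numbers. The label $0$ is the constant $\epsilon$, and the others are *label variables*. A *sequent* $\mathcal G;\Gamma\vdash\Delta$ consists of a finite set $\mathcal G$ of *relational atoms* $(x,y\triangleright z)$ and finite multisets $\Gamma,\Delta$ of labelled formulae $x{:}A$.

We write the members of $\Gamma$ as $\mathsf T\,x{:}A$ and those of $\Delta$ as $\mathsf F\,x{:}A$. Relational atoms and signed formulae are called *items*, and a sequent is viewed as the collection of its items. A function on labels that fixes $\epsilon$ acts on items and sequents in the obvious way.

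The rules are listed in Tables 1 and 2. A rule applies backwards to any sequent $S$ that contains its principal items.

An *expansion rule* has one premise for each of its alternatives, obtained by adding the items of that alternative to $S$. A rule with no alternatives closes the branch. The rules marked † also *consume* their principal formula: one copy of it is deleted in the premises. Fresh labels are distinct label variables that do not occur in $S$.

| Rule | Principal items | Alternatives | Fresh |
|---|---|---|---|
| $id$ | $\mathsf T\,x{:}p,\ \mathsf F\,x{:}p$ | none | |
| $\bot L$ | $\mathsf T\,x{:}\bot$ | none | |
| $\top R$ | $\mathsf F\,x{:}\top$ | none | |
| $\top^{\ast}R$ | $\mathsf F\,\epsilon{:}\top^{\ast}$ | none | |
| $\top^{\ast}L$ † | $\mathsf T\,x{:}\top^{\ast}$ | $(\epsilon,x\triangleright\epsilon)$ | |
| $\land L$ † | $\mathsf T\,x{:}A\land B$ | $\mathsf T\,x{:}A,\ \mathsf T\,x{:}B$ | |
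| $\land R$ † | $\mathsf F\,x{:}A\land B$ | $\mathsf F\,x{:}A$ **or** $\mathsf F\,x{:}B$ | |
| $\to L$ † | $\mathsf T\,x{:}A\to B$ | $\mathsf F\,x{:}A$ **or** $\mathsf T\,x{:}B$ | |
| $\to R$ † | $\mathsf F\,x{:}A\to B$ | $\mathsf T\,x{:}A,\ \mathsf F\,x{:}B$ | |
| $\ast L$ † | $\mathsf T\,z{:}A\ast B$ | $(x,y\triangleright z),\ \mathsf T\,x{:}A,\ \mathsf T\,y{:}B$ | $x,y$ |
| $\mathbin{-\!\ast}R$ † | $\mathsf F\,y{:}A\mathbin{-\!\ast}B$ | $(x,y\triangleright z),\ \mathsf T\,x{:}A,\ \mathsf F\,z{:}B$ | $x,z$ |
| $\ast R$ | $(x,y\triangleright z),\ \mathsf F\,z{:}A\ast B$ | $\mathsf F\,x{:}A$ **or** $\mathsf F\,y{:}B$ | |
| $\mathbin{-\!\ast}L$ | $(x,y\triangleright z),\ \mathsf T\,y{:}A\mathbin{-\!\ast}B$ | $\mathsf F\,x{:}A$ **or** $\mathsf T\,z{:}B$ | |
| $U$ | none | $(x,\epsilon\triangleright x)$ | |
| $E$ | $(x,y\triangleright z)$ | $(y,x\triangleright z)$ | |
| $A$ | $(x,y\triangleright z),\ (u,v\triangleright x)$ | $(u,w\triangleright z),\ (y,v\triangleright w)$ | $w$ |

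*Table 1. Expansion rules.*

A *merging rule* has one premise. It is obtained from $S$ by replacing one of the two merged labels by the other throughout. Either direction is allowed, provided the replaced label is not $\epsilon$.

| Rule | Principal items | Merged labels |
|---|---|---|
| $Eq$ | $(\epsilon,u\triangleright v)$ | $u,v$ |
| $P$ | $(x,y\triangleright u),\ (x,y\triangleright v)$ | $u,v$ |
| $C$ | $(x,u\triangleright z),\ (x,v\triangleright z)$ | $u,v$ |

*Table 2. Merging rules.*

Finally, *cut* infers $\mathcal G;\mathcal G';\Gamma;\Gamma'\vdash\Delta;\Delta'$ from $\mathcal G;\Gamma\vdash x{:}A;\Delta$ and $\mathcal G';\Gamma';x{:}A\vdash\Delta'$.

These are the rules of [6, Fig. 1]. The two directions of $Eq$ are called $Eq_1$ and $Eq_2$ there, and the instance of $A$ whose two principal atoms coincide is called $A_C$.¹

A *label mapping* into a model is a function $\rho$ from labels to worlds with $\rho(\epsilon)=\epsilon$. Under $\rho$, the atom $(x,y\triangleright z)$ *holds* if $R(\rho x,\rho y,\rho z)$. The item $\mathsf T\,x{:}A$ holds if $\rho x\Vdash A$, and $\mathsf F\,x{:}A$ holds if $\rho x\nVdash A$.

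**Definition 2.2.** A sequent is *falsifiable* if all its items hold under some label mapping into some model. Otherwise it is *valid*.

For a label variable $w$, the sequent $\vdash w{:}A$ is valid exactly when the formula $A$ is.

**Theorem 2.1 (Soundness).** *Every sequent derivable in $LS_{PASL}$, with or without cut, is valid.*

*Proof.* Suppose that $\rho$ falsifies the conclusion of a rule. We show that the rule has a falsifiable premise.

For an expansion rule, some alternative holds once $\rho$ is suitably redefined on the fresh labels. For the logical rules this is the forcing clause of the principal formula, with identity used for $\top^{\ast}L$ and commutativity for $\mathbin{-\!\ast}$. For $U$, $E$ and $A$ it is identity, commutativity and associativity, the last up to commutativity. For a merging rule, the frame conditions give $\rho u=\rho v$, so $\rho$ also falsifies the premise. For cut, one of $\mathsf T\,x{:}A$ and $\mathsf F\,x{:}A$ holds. ∎

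¹ In [6] the principal atom that survives a merging rule is printed without the substitution, although Sect. 3.1 of that paper substitutes in all atoms, as we do. The difference does not affect the proof. Since $\mathcal G$ is a set, the context may include the principal atoms, and the printed rule then gives our premise with at most one extra atom. We use only that the premise contains the substituted conclusion.

## 3 Completeness of $LS_{PASL}$

We first show that a set of items closed under the rules describes a model. We then obtain such a set from any sequent that has no cut-free derivation.

### 3.1 Hintikka sets

A *task* is a row of Table 1 or 2 together with values for all its letters except the fresh labels. A task or item is *over* a set $H$ if its labels lie in $H$. If $f$ is a function on labels fixing $\epsilon$, then $ft$ is the task obtained by applying $f$ to the labels of $t$.

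**Definition 3.1 (Hintikka set).** Let $H$ be a set of labels containing $\epsilon$. A set $L$ of items over $H$ is a *Hintikka set over $H$* if the following hold for every task $t$ over $H$ whose principal items lie in $L$.

1. If $t$ is an expansion task, then $L$ contains an alternative of $t$, for some values in $H$ of the fresh labels. In particular, $t$ has an alternative.
2. If $t$ is a merging task, then its two merged labels are equal.

**Lemma 3.1.** *Let $L$ be a Hintikka set over $H$. There is a model with set of worlds $H$ and unit $\epsilon$ in which every item of $L$ holds when each label in $H$ denotes itself.*

*Proof.* Put $R(x,y,z)$ iff $(x,y\triangleright z)\in L$, and put $\nu(p)=\{x \mid \mathsf T\,x{:}p\in L\}$.

Row $E$ gives commutativity, and row $A$ then gives associativity. Row $U$ gives $R(x,\epsilon,x)$. Conversely, $R(x,\epsilon,y)$ implies $R(\epsilon,x,y)$, so $x=y$ by $Eq$. Rows $P$ and $C$ state partial-determinism and cancellativity. So we have a model, and the relational atoms of $L$ hold in it.

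For the signed formulae of $L$ we use induction on the formula.

- The item $\mathsf T\,x{:}p$ holds by the definition of $\nu$, and $\mathsf F\,x{:}p$ holds by $id$.
- The items $\mathsf T\,x{:}\top$ and $\mathsf F\,x{:}\bot$ always hold. Rows $\bot L$, $\top R$ and $\top^{\ast}R$ exclude $\mathsf T\,x{:}\bot$, $\mathsf F\,x{:}\top$ and $\mathsf F\,\epsilon{:}\top^{\ast}$ from $L$. The item $\mathsf F\,x{:}\top^{\ast}$ holds when $x\neq\epsilon$.
- If the item is principal in a † row, then $L$ contains an alternative of that row. The items of the alternative hold, being atoms or smaller formulae. They imply the principal item by its forcing clause, using $Eq$ for $\top^{\ast}L$ and commutativity for $\mathbin{-\!\ast}R$.
- Let $\mathsf F\,z{:}A\ast B\in L$. Whenever $R(x,y,z)$, row $\ast R$ and the induction hypothesis give $x\nVdash A$ or $y\nVdash B$. Hence $z\nVdash A\ast B$.
- Let $\mathsf T\,y{:}A\mathbin{-\!\ast}B\in L$. Whenever $R(y,x,z)$, we have $(x,y\triangleright z)\in L$, so row $\mathbin{-\!\ast}L$ and the induction hypothesis give $x\nVdash A$ or $z\Vdash B$. Hence $y\Vdash A\mathbin{-\!\ast}B$. ∎

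### 3.2 Counter-model construction

There are countably many tasks. Fix a sequence $t_0,t_1,\dots$ in which each of them occurs infinitely often.

**Definition 3.2 (Branch).** A *branch* is an infinite sequence of sequents $S_0,S_1,\dots$, with substitutions $\theta_0,\theta_1,\dots$, formed as follows. We say that $t_n$ *fires* if its principal items lie in $S_n$.

- If $t_n$ does not fire, then $S_{n+1}=S_n$ and $\theta_n$ is the identity.
- If $t_n$ fires and is an expansion task, then $S_{n+1}$ is one of its premises, for some choice of fresh labels, and $\theta_n$ is the identity.
- If $t_n$ fires and merges $u$ and $v$, then $\theta_n$ replaces $\max(u,v)$ by $\min(u,v)$, and $S_{n+1}=\theta_nS_n$.

The last step does nothing if $u=v$. Otherwise it is a legal rule application, since $\max(u,v)\neq\epsilon$.

Every $\theta_n$ satisfies $\theta_nx\le x$. So for each $n$ and each label $x$, the sequence

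$$x,\quad \theta_nx,\quad \theta_{n+1}\theta_nx,\quad\dots$$

is non-increasing, and hence eventually constant. Let $\rho_nx$ be its final value. Then $\rho_n\epsilon=\epsilon$ and

$$\rho_n=\rho_{n+1}\circ\theta_n. \tag{1}$$

**Definition 3.3 (Limit).** The *limit* of the branch is the pair $(H,L)$, where $H$ is the set of labels moved by only finitely many $\theta_n$, and

$$L=\bigcup_{n}\rho_nS_n .$$

Each $\rho_n$ takes its values in $H$. Each label in $H$ is fixed by $\rho_m$ for all large $m$.

**Lemma 3.2.** *If $(H,L)$ is the limit of a branch, then $L$ is a Hintikka set over $H$.*

*Proof.* Let $t$ be a task over $H$ whose principal items lie in $L$. We claim that

$$\text{for some } m,\ \ t_m \text{ fires and } \rho_mt_m=t. \tag{2}$$

Write each principal item $\varphi$ of $t$ as $\rho_n\varphi_n$ with $\varphi_n\in S_n$, where $n$ may depend on $\varphi$. Follow it along the branch by putting $\varphi_{m+1}=\theta_m\varphi_m$ for $m\ge n$. Then $\rho_m\varphi_m=\varphi$ by (1), and $\varphi_m=\varphi$ for all large $m$. Moreover, $\varphi_m\in S_m$ as long as the item has not been consumed at an earlier step.

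*Case 1: some $\varphi_m$ is consumed at step $m$.* Then $t_m$ fires, belongs to a † row, and has $\varphi_m$ as its only principal item. No other row has a principal item with this sign and main connective. So $t$ belongs to the same row and is determined by $\varphi$. Since $\rho_m\varphi_m=\varphi$, we have $\rho_mt_m=t$.

*Case 2: none of them is ever consumed.* Then for all large $m$, the principal items of $t$, if any, lie in $S_m$, and $\rho_m$ fixes the labels of $t$. Choose such an $m$ with $t_m=t$.

This proves (2). If $t$ is a merging task, then $\theta_m$ identifies the merged labels of $t_m$. By (1) so does $\rho_m$, and hence the merged labels of $t$ are equal.

If $t$ is an expansion task, then $S_{m+1}$ contains an alternative of $t_m$, and $\rho_{m+1}=\rho_m$ by (1). The image of that alternative under $\rho_{m+1}$ lies in $L$. It is an alternative of $t$ whose fresh labels have been given values in $H$. ∎

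**Theorem 3.3 (Completeness).** *Every valid sequent has a cut-free derivation in $LS_{PASL}$.*

*Proof.* Suppose $S_0$ has no cut-free derivation. Any rule applied backwards to such a sequent has a premise with no cut-free derivation. By always choosing such a premise we obtain a branch starting at $S_0$. Let $(H,L)$ be its limit. By Lemmas 3.2 and 3.1, all items of $L$ hold in a model on $H$. Since $\rho_0S_0\subseteq L$, the label mapping $\rho_0$ falsifies $S_0$. ∎

**Corollary 3.4.** *Let $w$ be a label variable. A formula $A$ is valid in PASL iff $\vdash w{:}A$ has a cut-free derivation in $LS_{PASL}$.*

The direction of the substitutions matters. From $(\epsilon,x\triangleright x)$ and $(\epsilon,\epsilon\triangleright\epsilon)$, rule $A$ produces $(\epsilon,w\triangleright x)$ with $w$ fresh. If $Eq$ now replaces $x$ by $w$, the same two steps can be repeated forever, and a formula labelled by $x$ never receives a final label.

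## 4 Extensions of PASL

We now add the four conditions of Dockins et al. [5], with the rules given for them in [6]. We also allow partial-determinism and cancellativity to be dropped.

**Indivisible unit.** The condition is that $R(u,y,\epsilon)$ implies $u=\epsilon$. The merging rule $IU$ has principal item $(u,y\triangleright\epsilon)$ and merges $u$ and $\epsilon$.

**Disjointness.** The condition is that $R(u,u,y)$ implies $u=\epsilon$. The merging rule $D$ has principal item $(u,u\triangleright y)$ and merges $u$ and $\epsilon$.

**Splittability and cross-split.** Splittability says that for each $z\neq\epsilon$ there are $x,y\neq\epsilon$ with $R(x,y,z)$. When it is assumed, $\mathcal G$ may also contain *inequalities* $(x\neq y)$, which hold under $\rho$ if $\rho x\neq\rho y$. Its rules are the first three rows of Table 3.

Cross-split says that if $R(x,y,z)$ and $R(u,v,z)$, then there are $a,b,c,d$ with $R(a,b,x)$, $R(c,d,y)$, $R(a,c,u)$ and $R(b,d,v)$. Its rule is the last row. The instance whose principal atoms coincide is called $CS_C$ in [6].

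| Rule | Principal items | Alternatives | Fresh |
|---|---|---|---|
| $\neq L$ | $(x\neq x)$ | none | |
| $EM$ | none | $(x\neq\epsilon)$ **or** $(\epsilon,x\triangleright\epsilon)$ | |
| $S$ | $(z\neq\epsilon)$ | $(x,y\triangleright z),\ (x\neq\epsilon),\ (y\neq\epsilon)$ | $x,y$ |
| $CS$ | $(x,y\triangleright z),\ (u,v\triangleright z)$ | $(a,b\triangleright x),\ (c,d\triangleright y),\ (a,c\triangleright u),\ (b,d\triangleright v)$ | $a,b,c,d$ |

*Table 3. Expansion rules for splittability and cross-split.*

Let $X$ be any set of conditions among partial-determinism, cancellativity and these four. Let $LS_X$ consist of Table 1, $Eq$, cut, and the rules for the conditions in $X$.

**Theorem 4.1.** *For every $X$, the calculus $LS_X$ is sound and cut-free complete for the class of BBI frames satisfying $X$.*

*Proof.* Soundness follows as in Theorem 2.1. The rules $IU$, $D$, $S$ and $CS$ restate their frame conditions, and $(x\neq x)$ never holds. One alternative of $EM$ always holds, since $R(\epsilon,\epsilon,\epsilon)$.

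For completeness, take tasks, branches and Hintikka sets relative to the rules of $LS_X$. The proof of Lemma 3.2 inspects the rows only in Case 1. The new rows consume nothing and have no principal formulae, so that proof applies unchanged.

In Lemma 3.1, rows $P$ and $C$ were used only to obtain their own frame conditions. In the same way, closure of $L$ under $IU$, $D$ or $CS$ is literally the corresponding condition on $R$. If $X$ contains splittability, row $\neq L$ ensures that every inequality in $L$ holds. Let $z\in H$ with $z\neq\epsilon$. Then $(\epsilon,z\triangleright\epsilon)\notin L$ by $Eq$, so $(z\neq\epsilon)\in L$ by $EM$. Row $S$ now gives $x,y\neq\epsilon$ with $R(x,y,z)$.

The frame therefore satisfies $X$, and we conclude as in Theorem 3.3. ∎

## 5 Cut-elimination and proof search

The structural properties of the calculi were not used above. They now follow from completeness.

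**Corollary 5.1.** *Every sequent derivable in $LS_X$ has a cut-free derivation. Weakening, contraction and substitution for a label variable are admissible in the cut-free calculus.*

*Proof.* The first statement is soundness followed by completeness. For the second, it is enough that the three operations preserve validity. This is clear for weakening and contraction. If $\rho$ falsifies $\theta S$, then $\rho\circ\theta$ falsifies $S$. ∎

This argument does not give the syntactic cut-elimination procedure or the bounds on derivation height in [6, Sect. 2.3]. Neither is needed for soundness or completeness.

**Corollary 5.2.** *Build a tree from a valid sequent by applying step $n$ of Definition 3.2 to every node at depth $n$, with one choice of fresh labels per node, keeping all premises. The tree is finite, and deleting its idle steps leaves a cut-free derivation.*

*Proof.* An infinite path would be a branch, and Lemmas 3.2 and 3.1 would then falsify the root. So the tree is finite by König's lemma. Each leaf is the conclusion of a rule with no premises. ∎

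With a computable sequence of tasks, this is a semi-decision procedure that never backtracks.

## 6 Related work

The calculi and the statements of Theorems 3.3 and 4.1 are due to Hóu, Clouston, Goré and Tiu [6]; only the proof is offered as new. Their construction adapts Larchey-Wendling's completeness proof for tableaux for partial monoidal BBI [10], and we keep its use of a schedule that repeats every task infinitely often.

The journal version [7] is the closest earlier treatment of the whole family. It uses explicit equality atoms and side conditions on them, proves completeness for a general format of frame axioms, and then translates to calculi with substitutions. Hóu and Tiu [8] likewise use equality rules and equivalence classes of labels for a first-order extension. In the proof above, the single observation that labels stabilise replaces the second calculus, the translation and the quotient. Case 1 of Lemma 3.2 removes the need for contraction, and following a single branch removes the need for weakening.

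Other complete proof systems for these logics are known. Larchey-Wendling and Galmiche [11] show, by analysing the counter-models produced by tableaux, that cancellativity does not change the formulae valid in partial commutative monoids. Docherty and Pym [4] give modular tableaux for separation theories and prove completeness by representing them in coherent logic. Brotherston and Villard [2] give Hilbert systems in a hybrid extension of BBI. These results concern different calculi and do not by themselves give cut-free derivations in $LS_{PASL}$.

The ingredients of our argument are classical. Signed formulae, Hintikka sets and counter-models read from an open branch are as in Smullyan [17], and Negri [14] develops the method for labelled sequent calculi. Replacing the larger name by the smaller, and passing to a limit, come from the chase for dependencies that generate equalities [1,13]. Lyon and Ostropolski-Nalewaja [12] relate the chase to sequent proof search for rules without equality. What the present proof adds is that these devices suffice for the calculi of [6] as they stand, including the rules that branch or consume their principal formula.
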